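\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\RB}{\operatorname{RB}}

\title{A direct proof of the resonant band theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga's resonant band theorem describes monodromy eigenspaces in the
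first cohomology of the Milnor fiber of a real line arrangement as spaces
of linear relations among standing waves. We give a short, self-contained
proof. It cuts the complement into star-shaped pieces according to the
direction of the imaginary part, and needs no minimal CW-complex.
The same argument applies to local systems of any finite rank whose
monodromy at infinity fixes no non-zero vector.
\end{abstract}

\section{Introduction}

For a line arrangement defined over $\R$, the monodromy on the first
cohomology of the Milnor fiber can be read from the real picture.
Yoshinaga \cite[Theorem 3.6]{yos-mil} found a particularly economical way
to do so. Certain bands between parallel lines carry linear combinations
of chambers, called standing waves, and the linear relations among these
waves form the eigenspace. The vanishing theorems, the upper bounds and
the characterization of the $A_3$-arrangement in \cite{yos-mil} are all
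derived from this result.

The proof in \cite{yos-mil} is a computation in the twisted minimal
cochain complex, as is its extension to other rank one local systems
\cite{yos-res}. The topological difficulty lies in the theorem, quoted in
both papers, that this complex with its explicit differential computes
local system cohomology. That theorem comes from a Morse-theoretic study
of the attaching maps in the Lefschetz theorem \cite{yos-lef}, or from a
minimal semialgebraic stratification, for which one must prove
transversality and contractibility of the strata and compute intersection
numbers \cite{yos-str}. More recently, Xie and Yu \cite{xie-yu} obtained a
dual algorithm using blow-ups and Borel--Moore homology. Their answer is
expressed through angles at resonant points rather than bands.

Our aim is to prove the resonant band theorem without any of these tools.
We sort the points $x+iy$ of the complement by the direction of $y$.
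The resulting complex is not minimal, but its pieces are star-shaped and
its differentials are just differences and sums, so it is justified in a
few lines. The non-triviality of the monodromy along large circles then
removes every term except two for each band. These two terms give waves
travelling along the band in opposite directions, and their difference is
the standing wave. We assume only textbook facts on sheaf cohomology
\cite{bre}: acyclic resolutions compute it, direct images under closed
embeddings and finite coverings preserve it, and a local system on a
contractible semialgebraic set is constant and acyclic.

Several ingredients are borrowed. The decomposition is the sign vector
stratification of Bj\"orner and Ziegler \cite{bjo-zie}, applied to affine
equations; for central arrangements it is dual to Salvetti's complex
\cite{sal}. The associated resolution is an elementary analogue of the
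Cousin resolution of Kapranov and Schechtman \cite{kap-sch}. The two pieces
over a band together form one of the ``sails'' of \cite{yos-str}.
Comparing continuations through the upper and lower half-planes is a
classical device, which is also used in \cite[\S2.1]{xie-yu}. What we add is
the reduction from this decomposition to the bands, namely steps (i) and
(ii) in the proof of Theorem \ref{thm:main}.

In \S\ref{sec:pre} we set up the local system and the complex.
The theorem is stated and proved in \S\ref{sec:main}.
An example and the extension to other local systems are given in
\S\ref{sec:ex}.

\section{Preliminaries}
\label{sec:pre}

\subsection{The Milnor fiber and its local system}

Let $\A$ be a set of $n$ affine lines in $\R^2$, not all parallel.
Choose a real equation $\alpha_H$ for each $H\in\A$, and put
$Q=\prod_{H}\alpha_H$ and $\M=\{z\in\C^2\mid Q(z)\neq0\}$.
The components of $\M\cap\R^2$ are the {\em chambers}; they form the set
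$\ch(\A)$. The cone of $\A$ is defined by the homogeneous polynomial
$t^{n+1}Q(z/t)$, which is divisible by $t$. Its {\em Milnor fiber} is
$$
F_\A=\{(z,t)\in\C^2\times\C^*\mid t^{n+1}Q(z/t)=1\},
$$
and the {\em monodromy} $\rho:F_\A\to F_\A$ is multiplication by
$e^{2\pi i/(n+1)}$.

Throughout, $k>1$ is a divisor of $n+1$ and $\lambda=e^{2\pi i/k}$.
We write $\lambda^{m/2}$ for $e^{\pi im/k}$, and $H^1(F_\A)_\lambda$ for
the $\lambda$-eigenspace of $\rho^*$ on $H^1(F_\A,\C)$.

Let $\cL$ be the sheaf of functions on $\M$ that are locally constant
multiples of a branch of $Q^{1/k}$. It is a local system of rank one.
For a subset $X\subset\M$, let $\cL(X)$ be the space of sections of
$\cL|_X$. The following is standard (see \cite{coh-suc}).

\begin{proposition}
\label{prop:eigen}
$H^1(F_\A)_\lambda\simeq H^1(\M,\cL)$.
\end{proposition}

\begin{proof}
The map $p:F_\A\to\M$, $(z,t)\mapsto z/t$, is a regular covering with
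group $\langle\rho\rangle$. Hence $H^1(F_\A)_\lambda$ is the first
cohomology of the summand of $p_*\C$ formed by the locally constant
functions $h$ with $h\circ\rho=\lambda h$. The function
$\psi=t^{-(n+1)/k}$ satisfies $\psi^k=Q\circ p$ and
$\psi\circ\rho=\lambda^{-1}\psi$. So $h\mapsto h\psi$ identifies this
summand with $\cL$.
\end{proof}

\begin{lemma}
\label{lem:circle}
Suppose that the linear part of each $\alpha_H$ is non-zero at $w\in\C^2$.
For large $R$, the circle $\Gamma_w=\{Re^{i\theta}w\mid\theta\in\R\}$ lies
in $\M$, and $\cL(\Gamma_w)=0$.
\end{lemma}

\begin{proof}
The polynomial $\tau\mapsto Q(\tau w)$ has degree $n$. Continuation along
a circle enclosing all its roots multiplies $Q^{1/k}$ by
$\lambda^n=\lambda^{-1}\neq1$.
\end{proof}

\subsection{Tubes, walls and chambers}
\label{sec:complex}

Write points of $\C^2$ as $x+iy$ with $x,y\in\R^2$. Taking real and
imaginary parts gives
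\begin{equation}
\label{eq:basic}
\alpha_H(x+iy)=0\iff x\in H\text{ and $y$ is parallel to $H$},
\end{equation}
where $y=0$ counts as parallel to every line.

Suppose that the lines of $\A$ have $r\geq2$ distinct directions.
List the unit vectors parallel to them counterclockwise as $v_j$,
$j\in\Z/2r\Z$, so that $v_{j+r}=-v_j$. Let $\ell_j=\R_{\geq0}v_j$, and let
$\sigma_j=\ell_j+\ell_{j+1}$ be the closed sector between two consecutive
rays. Removing from $\R^2$ the lines of $\A$ parallel to $v_j$ leaves open
convex components, which we call {\em $j$-strips}
(Figure \ref{fig:strips}). Each chamber $C$ lies in exactly one $j$-strip
$S_j(C)$.

\begin{figure}[htbp]
\centering
\begin{picture}(350,135)(0,-18)
\thicklines
\multiput(45,0)(40,0){3}{\line(0,1){100}}
\put(12,45){left}
\put(52,45){band}
\put(92,45){band}
\put(133,45){right}
\put(20,68){\vector(0,1){25}}
\put(24,77){$v_j$}
\put(66,-16){$x$-plane}
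\put(230,50){\line(1,0){100}}
\put(280,0){\line(0,1){100}}
\put(240,10){\line(1,1){80}}
\put(276,106){$\ell_j$}
\put(206,47){$\ell_{j+1}$}
\put(323,92){$\ell_{j-1}$}
\put(248,75){$\sigma_j$}
\put(284,88){$\sigma_{j-1}$}
\put(296,20){$\sigma_{j+r}$}
\put(262,-16){$y$-plane}
\end{picture}
\caption{The $j$-strips, and the rays and sectors.}
\label{fig:strips}
\end{figure}

\begin{definition}
The {\em tubes} and the {\em walls} are the sets
$$
T_j=\M\cap(\R^2+i\sigma_j),\qquad
W_{j,S}=\M\cap(S+i\ell_j)\quad(S\text{ a $j$-strip}).
$$
\end{definition}

By (\ref{eq:basic}), $\M$ contains $\R^2+i\operatorname{int}\sigma_j$ and
$S+i\R_{>0}v_j$, and is disjoint from $\partial S+i\ell_j$. Thus every
tube, wall or chamber $X$ is closed in $\M$, and lies between a relatively
open convex set and its closure. In particular $X$ is star-shaped.
So $\cL|_X$ is constant and has no higher cohomology.

Define a sequence
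$K^0\xrightarrow{\delta}K^1\xrightarrow{\delta}K^2$ by
$$
K^0=\bigoplus_j\cL(T_j),\qquad
K^1=\bigoplus_{j,S}\cL(W_{j,S}),\qquad
K^2=\bigoplus_{C\in\ch(\A)}\cL(C),
$$
\begin{equation}
\label{eq:delta}
(\delta g)_{j,S}=(g_j-g_{j-1})|_{W_{j,S}},\qquad
(\delta f)_C=\sum_{j\in\Z/2r\Z}f_{j,S_j(C)}|_C.
\end{equation}

\begin{proposition}
\label{prop:complex}
$K^\bullet$ is a complex, and $H^q(K^\bullet)\simeq H^q(\M,\cL)$ for all
$q$.
\end{proposition}

\begin{proof}
For a closed subset $X\subset\M$, let $\cL_X$ be the direct image of
$\cL|_X$ on $\M$. Restriction and the formulas (\ref{eq:delta}) define a
sequence of sheaves
$$
0\to\cL\to\bigoplus_j\cL_{T_j}\to\bigoplus_{j,S}\cL_{W_{j,S}}
\to\bigoplus_C\cL_C\to0.
$$
We check exactness at $x+iy\in\M$, writing $E$ for the stalk of $\cL$.
\begin{itemize}
\item If $y$ is interior to a sector, the point lies in one tube and no
wall. The stalks form $0\to E\to E\to0$.
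\item If $y\neq0$ lies on a ray, the point lies in two tubes, one wall and
no chamber. The stalks form $0\to E\to E^2\to E\to0$, the maps being the
diagonal and the difference.
\item If $y=0$, the point lies in all tubes, in one wall for each $j$, and
in one chamber. The stalks form $0\to E\to E^{2r}\to E^{2r}\to E\to0$, the
maps being the diagonal, the cyclic differences and the sum.
\end{itemize}
All three sequences are exact. We therefore have a resolution of $\cL$ by
acyclic sheaves, and its global sections form $K^\bullet$.
\end{proof}

Since $Q$ has constant sign on a chamber $C$, the function $|Q|^{1/k}$ is a
basis of $\cL(C)$. We denote it by $[C]$, so that $K^2=\C[\ch(\A)]$.

\section{The resonant band theorem}
\label{sec:main}

\subsection{Bands and travelling waves}

For each $j$, two of the $j$-strips are half-planes. Looking in the
direction $v_j$, one is on the left and one is on the right. We call the
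corresponding walls $W_{j,S}$ the {\em left wall} and the
{\em right wall} of index $j$.

Every other strip lies between two consecutive parallel lines and is
called a {\em band}. Some line of $\A$ crosses it, so a band $B$ contains
exactly two unbounded chambers, one at each end. Label them $U_1(B)$ and
$U_2(B)$ in either order. Let $d(C,C')$ be the number of lines of $\A$
separating the chambers $C$ and $C'$.

\begin{definition}[\cite{yos-mil}]
The {\em length} of $B$ is $d(U_1(B),U_2(B))$. The bands whose length is
a multiple of $k$ are called {\em $k$-resonant}, and form the set
$\RB_k(\A)$. The {\em standing wave} of $B\in\RB_k(\A)$ is
$$
\nabla(B)=\sum_{C\subset B}
\left(\lambda^{d(U_1(B),C)/2}-\lambda^{-d(U_1(B),C)/2}\right)[C],
$$
where $C$ runs over the chambers in $B$.
\end{definition}

A band $B$ gives two walls. If $v_j$ points along $B$ from $U_1(B)$ to
$U_2(B)$, they are $W_B^+=W_{j,B}$ and $W_B^-=W_{j+r,B}$. Both contain all
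chambers in $B$. Let $\varphi_B^\pm\in\cL(W_B^\pm)\subset K^1$ be the
section that equals $|Q|^{1/k}$ on $U_1(B)$.

\begin{lemma}
\label{lem:wave}
For every band $B$,
$$
\delta\varphi_B^\pm=\sum_{C\subset B}\lambda^{\mp d(U_1(B),C)/2}\,[C].
$$
In particular, $\delta(\varphi_B^--\varphi_B^+)=\nabla(B)$ if $B$ is
$k$-resonant.
\end{lemma}

\begin{proof}
Let $x\in C\subset B$. Then $Q(x+\tau v_j)=c\prod_H(\tau-\tau_H)$, where
$c\neq0$, $H$ runs over the lines crossing $B$, and the $\tau_H$ are real
and non-zero. For real $\tau\ll0$ the point $x+\tau v_j$ is in $U_1(B)$,
so exactly $d(U_1(B),C)$ of the $\tau_H$ are negative.

Move $\tau$ from such a value to $0$ through the upper half-plane.
The point stays in $W_B^+$. The argument of $\tau-\tau_H$ has total change
$-\pi$ if $\tau_H<0$, and $0$ if $\tau_H>0$. Hence
$\varphi_B^+(x)=\lambda^{-d(U_1(B),C)/2}|Q(x)|^{1/k}$.
For $W_B^-$ we use the lower half-plane, which replaces $-\pi$ by $\pi$.
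\end{proof}

\subsection{Computing the eigenspace}

\begin{theorem}[{Yoshinaga \cite[Theorem 3.6]{yos-mil}}]
\label{thm:main}
Extend $\nabla$ linearly. Then
$$
\Ker\bigl(\nabla:\C[\RB_k(\A)]\longrightarrow\C[\ch(\A)]\bigr)
\simeq H^1(F_\A)_\lambda.
$$
\end{theorem}

\begin{proof}
By Propositions \ref{prop:eigen} and \ref{prop:complex}, the right-hand
side is $H^1(K^\bullet)$. We show in three steps that
\begin{equation}
\label{eq:iso}
\sum_Ba_B\,B\longmapsto\sum_Ba_B(\varphi_B^--\varphi_B^+)
\end{equation}
induces an isomorphism $\Ker\nabla\to H^1(K^\bullet)$. Below, $R$ is
sufficiently large.

\begin{itemize}
\item[(i)] {\em Given a section on each left wall, there is a unique
$g\in K^0$ such that $\delta g$ has these components on the left walls.
The same holds for the right walls.}
\end{itemize}
There are $2r$ tubes and $2r$ left walls, so by a dimension count it is
enough to prove uniqueness. Suppose that $\delta g$ vanishes on the left
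walls. Let $J$ be the counterclockwise rotation of $\R^2$ by $\pi/2$.
For $v=(\cos\theta,\sin\theta)$ we have
$$
R(Jv+iv)=Re^{i\theta}(i,1).
$$
Thus the circle $\Gamma_{(i,1)}$ runs through the tubes in cyclic order.
It passes from $T_{j-1}$ to $T_j$ at the point $R(Jv_j+iv_j)$, which is on
the left wall of index $j$. So the $g_j$ glue to a section over this
circle. By Lemma \ref{lem:circle} this section is zero, and since the
tubes are connected, $g=0$. For the right walls, use
$R(-Jv+iv)=Re^{-i\theta}(i,-1)$.

\begin{itemize}
\item[(ii)] {\em A cocycle $f\in K^1$ that vanishes on the left walls
also vanishes on the right walls.}
\end{itemize}
By (i), there is $g\in K^0$ with $f=\delta g$ on the right walls.
Fix $j$ and a vector $u$ interior to $\sigma_j$, and let $C$ be the
chamber containing $Ru$. The vector $u$ points to the right of
$v_{j+1},\dots,v_{j+r}$ and to the left of the other $v_m$. Hence the walls
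containing $C$ are the right walls of indices $j+1,\dots,j+r$ and the left
walls of the other indices. Therefore
$$
0=(\delta f)_C=\sum_{m=j+1}^{j+r}(g_m-g_{m-1})|_C=(g_{j+r}-g_j)|_C.
$$
So $g_j$ and $g_{j+r}$ agree at $Ru$. Replacing $(j,u)$ by $(j+r,-u)$
shows that they also agree at $-Ru$. These two points cut $\Gamma_u$ into
a half-circle in $T_j$ and a half-circle in $T_{j+r}$. Thus $g_j$ and
$g_{j+r}$ glue to a section over $\Gamma_u$, and $g_j=0$ by
Lemma \ref{lem:circle}. As $j$ was arbitrary, $g=0$, which proves (ii).

\medskip
By (i) and (ii), each class in $H^1(K^\bullet)$ has exactly one
representative vanishing on all left and right walls. In other words, it
has exactly one representative of the form
$f=\sum_B(a_B\varphi_B^-+b_B\varphi_B^+)$, where $B$ runs over all bands.

\begin{itemize}
\item[(iii)] {\em If such an $f$ is a cocycle, then $b_B=-a_B$ for all
$B$, and $a_B=0$ unless $B$ is $k$-resonant.}
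\end{itemize}
Two distinct bands have empty or bounded intersection, so $U_1(B)$ and
$U_2(B)$ lie in no band other than $B$. Let $N$ be the length of $B$.
By Lemma \ref{lem:wave}, the coefficients of these two chambers in
$\delta f$ are
$$
a_B+b_B\qquad\text{and}\qquad a_B\lambda^{N/2}+b_B\lambda^{-N/2}.
$$
Their vanishing gives $b_B=-a_B$ and $a_B(\lambda^N-1)=0$, which is (iii).

\medskip
Hence $H^1(K^\bullet)$ is the space of cocycles of the form
$f=\sum_{B\in\RB_k(\A)}a_B(\varphi_B^--\varphi_B^+)$. For a cochain of this
form, Lemma \ref{lem:wave} gives $\delta f=\nabla(\sum_Ba_BB)$.
So (\ref{eq:iso}) induces the required isomorphism.
\end{proof}

\section{An example and an extension}
\label{sec:ex}

\subsection{The $A_3$-arrangement}

\begin{example}[cf.\ {\cite[Example 3.7]{yos-mil}}]
Let $Q=z_1(z_1-1)z_2(z_2-1)(z_1-z_2)$ and $k=3$. The bands are
$B_1=\{0<x_1<1\}$ and $B_2=\{0<x_2<1\}$, both of length $3$.
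Label their ends so that, starting from $U_1$, both meet the two triangles
of the unit square in the same order $C_1,C_2$. For either band $B$,
$$
\delta\varphi_B^\pm=[U_1(B)]+e^{\mp\pi i/3}[C_1]+e^{\mp2\pi i/3}[C_2]
-[U_2(B)].
$$
The ends cancel in the difference, leaving
$\nabla(B_1)=\nabla(B_2)=i\sqrt3\,([C_1]+[C_2])$.
So $H^1(F_\A)_\lambda$ is one-dimensional, and is generated by the cocycle
$\varphi_{B_1}^--\varphi_{B_1}^+-\varphi_{B_2}^-+\varphi_{B_2}^+$.
\end{example}

\subsection{Other local systems}

Let $\cV$ be a local system on $\M$ of finite-dimensional vector spaces
over any field. For a band $B$, each $s\in\cV(U_1(B))$ has unique
extensions $s^\pm\in\cV(W_B^\pm)$. Put
$$
E_B=\{s\in\cV(U_1(B))\mid s^-=s^+\text{ on }U_2(B)\}.
$$

\begin{theorem}
\label{thm:general}
Suppose that the monodromy of $\cV$ around the line at infinity fixes no
non-zero vector. Then $H^1(\M,\cV)$ is isomorphic to the kernel of
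$$
\bigoplus_BE_B\longrightarrow\bigoplus_{C\in\ch(\A)}\cV(C),\qquad
E_B\ni s\longmapsto\sum_{C\subset B}(s^--s^+)|_C.
$$
\end{theorem}

\begin{proof}
Each circle $\Gamma_w$ of Lemma \ref{lem:circle} is, up to orientation, a
meridian of the line at infinity. So $\cV(\Gamma_w)=0$.
Proposition \ref{prop:complex} and steps (i) and (ii) use nothing else
about the local system, except that its rank is finite. Hence each class
has a unique representative supported on the walls over bands. Write it as
$\sum_B(s_B^-+t_B^+)$ with $s_B,t_B\in\cV(U_1(B))$. As in (iii), the
cocycle condition on $U_1(B)$ says that $t_B=-s_B$, and on $U_2(B)$ it then
says that $s_B\in E_B$. On such cochains $\delta$ is the displayed map.
\end{proof}

\begin{remark}
Take for $\cV$ the constant multiples of branches of
$\prod_H\alpha_H^{c_H}$, where $c_H\in\C$ and $\sum_Hc_H\notin\Z$.
Use $\prod_H|\alpha_H|^{c_H}$ as the basis $[C]$, and let $s=[U_1(B)]$.
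The proof of Lemma \ref{lem:wave} gives
$s^\pm|_C=\exp(\mp\pi i\sum c_H)\,[C]$, the sum being over the lines that
separate $C$ from $U_1(B)$. Theorem \ref{thm:general} then becomes the
main theorem of \cite{yos-res}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bjo-zie}
A. Bj\"orner and G. M. Ziegler,
Combinatorial stratification of complex arrangements.
{\em J. Amer. Math. Soc.} {\bf 5} (1992), 105--149.

\bibitem{bre}
G. E. Bredon,
{\em Sheaf Theory}, second edition.
Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{coh-suc}
D. C. Cohen and A. I. Suciu,
On Milnor fibrations of arrangements.
{\em J. London Math. Soc.} (2) {\bf 51} (1995), 105--119.

\bibitem{kap-sch}
M. Kapranov and V. Schechtman,
Perverse sheaves over real hyperplane arrangements.
{\em Ann. of Math.} (2) {\bf 183} (2016), 619--679. arXiv:1403.5800.

\bibitem{sal}
M. Salvetti,
Topology of the complement of real hyperplanes in $\C^N$.
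{\em Invent. Math.} {\bf 88} (1987), 603--618.

\bibitem{xie-yu}
B. Xie and C. Yu,
Homology of local systems on real line arrangement complements.
arXiv:2512.21531.

\bibitem{yos-lef}
M. Yoshinaga,
Hyperplane arrangements and Lefschetz's hyperplane section theorem.
{\em Kodai Math. J.} {\bf 30} (2007), 157--194. arXiv:math/0507311.

\bibitem{yos-str}
M. Yoshinaga,
Minimal stratifications for line arrangements and positive homogeneous
presentations for fundamental groups. arXiv:1105.1857.

\bibitem{yos-mil}
M. Yoshinaga,
Milnor fibers of real line arrangements.
{\em J. Singul.} {\bf 7} (2013), 220--237. arXiv:1301.1430.

\bibitem{yos-res}
M. Yoshinaga,
Resonant bands and local system cohomology groups for real line
arrangements.
{\em Vietnam J. Math.} {\bf 42} (2014), 377--392. arXiv:1301.1888.

\end{thebibliography}

\end{document}
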